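\documentclass[prc,aps,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Equilibrium statistical mechanics of interacting systems in incomplete nonextensive statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incomplete nonextensive statistics, with $z=q/(1-q)$ as a variable of state, is studied in the microcanonical and canonical ensembles for an arbitrary Hamiltonian. Two inequalities are proved for finite systems with $z>0$. The first compares the free energy with the Legendre transform of the microcanonical entropy, with the best possible constant. For any quantum system the difference is at most $kT[1+\ln(1+z)]$. The second shows that the free energy of $m$ quantum systems equals the sum of their free energies, minimized over the partitions of $z$, up to $\frac12(m-1)kT\ln(1+z)+O(mkT)$. The coefficient of the logarithm is optimal. The thermodynamic limit is then found for interacting systems. For short-range forces and positive extensive $z$ the theory is homogeneous, stable and additive, and the zeroth law holds between unlike bodies. For negative extensive $z$ it is homogeneous but unstable. The same results hold for the Tsallis statistics.
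\end{abstract}

\maketitle

\section{Introduction}

Several generalizations of the Boltzmann-Gibbs statistics have been proposed as a basis for equilibrium theory. The Tsallis statistics~\cite{Tsallis} changes the entropy, and the incomplete statistics of Wang~\cite{Wang} also changes the normalization and the averages. Any such theory has to reproduce equilibrium thermodynamics. Its potentials must be homogeneous and stable, its ensembles must agree, and the potential of a composite system must follow from those of its parts. At a fixed index $q$ the last requirement conflicts with the nonadditivity of the entropy~\cite{Nauenberg}. It has been restored by redefining the entropy and the temperature~\cite{Abe,Vives} or, recently, by changing the rule for counting the states of a composite system~\cite{Lima}.

Another approach keeps these definitions and lets $1/(q-1)$ grow with the size of the system~\cite{Botet}. Parvan treated this quantity as an extensive variable of state in the microcanonical~\cite{Parv1}, canonical~\cite{Parv2} and grand canonical~\cite{Parv3} ensembles. Parvan and Bir\'o~\cite{PB} did the same for the incomplete statistics, with $z=q/(1-q)$, and found it to be consistent and equivalent to the Tsallis statistics. In these works the thermodynamic relations are derived in general once the potential is homogeneous. The homogeneity of the free energy is verified for the ideal gas, and additivity is tested by dividing that gas into two parts in the same state. A general proof of additivity and of the zeroth law in the canonical ensemble is explicitly left open in Ref.~\cite{Parv2}.

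The aim of this paper is to give such a proof and to determine how accurately it holds at finite size. The main results are the inequalities (\ref{main1}) and (\ref{main2}), which do not depend on the form of the interaction, and the limit (\ref{limit}). Rigorous variational results for finite quantum systems at fixed $q$ were obtained by Naudts~\cite{Naudts}. Limits similar to (\ref{limit}) are known from large deviation theory for ensembles with a prescribed weight $e^{-Ng(H/N)}$~\cite{CETT}. Two ideas used below come from information theory: the comparison of a probability with its rank at a logarithmic cost~\cite{Alon,Arikan}, and the covering of a family of distributions by a grid whose step is the size of a fluctuation, as in universal coding~\cite{Rissanen}.

The paper is organized as follows. Section~\ref{micro} treats the microcanonical ensemble and the equilibrium of two unlike bodies. Section~\ref{canon} treats the canonical ensemble, first for finite systems and then in the thermodynamic limit. Section~\ref{concl} contains the conclusions.

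\section{Microcanonical ensemble}\label{micro}

\subsection{General formalism $(E,V,z,N)$}

We set $k=1$. The incomplete statistics is specified by
\begin{equation}
\int \varrho^{q}\,d\Gamma=1,\qquad \langle A\rangle=\int \varrho^{q}A\,d\Gamma,\qquad
S=-\int\frac{\varrho-\varrho^{q}}{1-q}\,d\Gamma .
\end{equation}
Here $z>0$ for $0<q<1$, and $z<-1$ for $q>1$. In terms of the normalized distribution $f=\varrho^{q}$,
\begin{equation}\label{S}
S[f]=(z+1)\Big(1-\int f^{1+1/z}d\Gamma\Big),\qquad S_{Ts}[f]=qS[f],
\end{equation}
where $S_{Ts}$ is the Tsallis entropy of index $1+1/z$ used in Refs.~\cite{Parv1,Parv2}.

We assume only that the Hamiltonian $H$ has a finite essential infimum $E_0$ and that the phase volume
\begin{equation}
\Omega(E)=\int_{H\le E}d\Gamma
\end{equation}
is finite for every $E$. For a quantum system the integrals are traces. Since $S$ is the trace of a concave function of $f$, deleting the off-diagonal elements of $f$ in the energy basis does not decrease $S$, and it preserves $\langle H\rangle$. Thus $d\Gamma$ may be taken as the counting measure on the levels $E_0=h_1\le h_2\le\dots$. Such systems, together with classical spin systems, will be called discrete.

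We take the microcanonical distribution to be uniform on the region $H\le E$. Its entropy is
\begin{equation}\label{Smic}
S(E)=(z+1)\big[1-\Omega(E)^{-1/z}\big]=q^{-1}\varphi_z(S_G),\qquad
\varphi_z(x)=z\big(1-e^{-x/z}\big),
\end{equation}
where $S_G=\ln\Omega(E)$. The subscript $G$ refers to the Gibbs statistics. The function $\varphi_z(x)=\int_0^x e^{-\xi/z}d\xi$ increases with $x$, does not increase with $1/z$, and is homogeneous of the first degree in $(x,z)$. The convexity of the exponential gives
\begin{equation}\label{super}
\varphi_{z_1}(x_1)+\varphi_{z_2}(x_2)\le\varphi_{z_1+z_2}(x_1+x_2),\qquad z_1,z_2>0,
\end{equation}
with equality only for $x_1/z_1=x_2/z_2$. In particular, $\varphi$ is jointly concave for $z>0$.

\subsection{Interacting systems in the thermodynamic limit with $z$ extensive}\label{microlim}

Let $N\to\infty$ with $V/N\to v$. We use the following condition on the Gibbs entropy.

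(A) There is a constant $b$ with $E_0\ge-bN$. The limit $s_G(\varepsilon)=\lim N^{-1}\ln\Omega(N\varepsilon)\in[-\infty,\infty)$ exists outside a countable set of $\varepsilon$ and is not identically $-\infty$.

At the exceptional points we define the monotone function $s_G$ by its limit from the right. Condition (A) does not require concavity. It holds for classical and quantum particles with stable and tempered pair interactions, below close packing and in regular domains such as cubes. For these short-range systems $Ns_G(E/N,V/N)$ is moreover concave in $(E,V,N)$ (Ref.~\cite{Ruelle}, Chap.~3).

If $z/N\to\tilde z\ne0$, then $q\to1$ and Eq.~(\ref{Smic}) gives $S/N\to\varphi_{\tilde z}(s_G)$. The limiting entropy $S=\varphi_z(S_G)$ is homogeneous. Wherever it is differentiable, the equation $TdS=dE+pdV+Xdz-\mu dN$ yields, as in Refs.~\cite{Parv1,PB},
\begin{equation}\label{forces}
T=T_Ge^{u},\quad X=T\big[1-(1+u)e^{-u}\big],\quad p=p_G,\quad\mu=\mu_G,\qquad u=S_G/z .
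\end{equation}

Let us bring two different short-range bodies into contact, with $z_1+z_2=z$ and $z_j>0$. We suppose that their Gibbs entropies are positive, as is done in Ref.~\cite{Parv2}. Equality can then be reached in (\ref{super}), so that
\begin{equation}
\max_{z_1+z_2=z}(S_1+S_2)=\varphi_z(S_{G,1}+S_{G,2}),
\end{equation}
and the maximum is at $u_1=u_2$. A further maximization over the division of the energy turns $S_{G,1}+S_{G,2}$ into the Gibbs entropy of the whole and gives $T_{G,1}=T_{G,2}$. By Eq.~(\ref{forces}),
\begin{equation}\label{zeroth}
T_1=T_2,\qquad X_1=X_2 .
\end{equation}
Conversely, $X/T$ is strictly increasing for $u\ge0$, so Eqs.~(\ref{zeroth}) imply $u_1=u_2$ and $T_{G,1}=T_{G,2}$. Both equations are needed: bodies with equal $T$ and unequal $u$ have unequal $T_G$.

For $z>0$ the entropy is concave in $(E,V,z,N)$, because $\varphi$ is concave and increases with $x$. For $z<0$, on the other hand,
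\begin{equation}\label{unstable}
\frac{\partial^2S}{\partial z^2}=-\frac{u^2e^{-u}}{z}>0\qquad(S_G\ne0),
\end{equation}
and two identical halves of a body gain entropy by exchanging $z$.

{\em Therefore, for short-range forces the limiting entropy is homogeneous for both signs of $z$, but stable only for $z>0$. In that case unlike bodies obey the zeroth law in the form (\ref{zeroth}).}

\section{Canonical ensemble}\label{canon}

\subsection{General formalism $(T,V,z,N)$}

The free energy and the Legendre transform of the microcanonical entropy are
\begin{equation}
F=\inf_f\{\langle H\rangle-TS[f]\},\qquad F_{mic}=\inf_E\{E-TS(E)\}.
\end{equation}
The infima run over normalized $f$ of finite energy and over $E$ with $\Omega(E)>0$. The Tsallis free energy $F_{Ts}$ is defined in the same way with $S_{Ts}$, and Eq.~(\ref{S}) gives $F(T,z)=F_{Ts}(T/q,z)$. It is convenient to put $\Theta=T(z+1)$ and
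\begin{equation}\label{Phi}
\Phi=F+\Theta=\inf_f\int\big(Hf+\Theta f^{1+1/z}\big)d\Gamma,\qquad
\Psi=F_{mic}+\Theta=\inf_E\big[E+\Theta\,\Omega(E)^{-1/z}\big].
\end{equation}
The uniform distribution on $H\le E$ is a trial state with $\langle H\rangle\le E$. Hence $\Phi\le\Psi$.

To bound $\Phi$ from below, write $[x]_+=\max(x,0)$. Minimization over the number $f\ge0$ gives
\begin{equation}
\Theta f^{1+1/z}-xf\ge-\frac{x}{z+1}\Big[\frac{qx}{\Theta}\Big]_+^{z},
\end{equation}
with equality at $f=[qx/\Theta]_+^z$. Here $x$ is arbitrary for $z>0$ and negative for $z<-1$. We set $x=U-H$, where $U$ is a constant, with $U<E_0$ if $z<-1$. Integration over phase space and Fubini's theorem give
\begin{equation}\label{dual}
\Phi\ge U-\int\frac{U-H}{z+1}\Big[\frac{q(U-H)}{\Theta}\Big]_+^{z}d\Gamma
=U-\int_{E_0}^{\infty}\Big[\frac{q(U-E)}{\Theta}\Big]_+^{z}\Omega(E)\,dE .
\end{equation}
Equality holds when $f=[q(U-H)/\Theta]_+^z$ is normalized, that is, when the right-hand side is stationary in $U$. For $z>0$ such a $U$ always exists, and $f$ is the equilibrium distribution of Ref.~\cite{PB}.

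\subsection{Finite system in the canonical ensemble}

Let $z>0$ and $D=\Psi-E_0>0$. By the definition of $\Psi$,
\begin{equation}\label{Om}
\Omega(E)\le\Big(\frac{\Theta}{\Psi-E}\Big)^{z},\qquad E<\Psi .
\end{equation}
Insert this in (\ref{dual}), take $U=\Psi-\lambda D$, and change the variable to $\xi=(\Psi-E)/D$. The result is
\begin{equation}\label{main1}
0\le F_{mic}-F\le\eta(z)\,\big[F_{mic}+T(z+1)-E_0\big],
\end{equation}
where
\begin{equation}\label{eta}
\eta(z)=\min_{0\le\lambda\le1}\Big\{\lambda+q^{z}\int_\lambda^1\Big(1-\frac{\lambda}{\xi}\Big)^{z}d\xi\Big\}.
\end{equation}

The constant $\eta(z)$ cannot be lowered for any $z$. The derivative of the expression in braces tends to $-\infty$ as $\lambda\to0$ and to $1$ as $\lambda\to1$, so the minimum is at an interior point $\lambda_*$. Choose $E_*$ between $\Psi-\lambda_*D$ and $\Psi$. Consider a system for which (\ref{Om}) is an equality on $[E_0,E_*]$ and $\Omega$ is constant above $E_*$. For this system the right-hand side of (\ref{dual}) is stationary at $U=\Psi-\lambda_*D$. Thus (\ref{dual}) and the upper bound in (\ref{main1}) are equalities.

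Let us estimate $\eta$. The integral in (\ref{eta}) is at most $(1-\lambda)^{z+1}\le e^{-(z+1)\lambda}$. The choice $\lambda=\ln(1+z)/(1+z)$ then gives $(z+1)\eta\le1+\ln(1+z)$. For a discrete system $\Omega(E_0)\ge1$, so $D\le\Theta$ and
\begin{equation}\label{disc}
0\le F_{mic}-F\le T(z+1)\eta(z)\le T[1+\ln(1+z)] .
\end{equation}

For large $z$ put $\ell=\ln(z/\ln z)$ and $\lambda=\ell/z$. Since $1/\xi\ge2-\xi$, the integral in (\ref{eta}) is at most $\int_0^1e^{-\ell/\xi}d\xi\le e^{-\ell}/\ell$. Hence $(z+1)\eta\le\ell+1+o(1)$.

In the other direction, take the levels $h_n=-\Theta n^{-1/z}$ with $n\le M=\lfloor e^{z/\ln z}\rfloor$, for which $\Psi=0$. The trial state $f_n=1/(nR)$, with $R=\sum_{n\le M}1/n=z/\ln z+O(1)$, gives
\begin{equation}
F_{mic}-F\ge\Theta M^{-1/z}\big(1-R^{-1/z}\big)=T[\ell-1+o(1)] .
\end{equation}

{\em We conclude that every Hamiltonian satisfies (\ref{main1}), and that $\eta(z)$ is the best constant. Among discrete systems the largest value of $F_{mic}-F$ is $T[\ln z-\ln\ln z+O(1)]$.}

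\subsection{Finite composite system in the canonical ensemble}

Let us now consider $m$ arbitrary discrete systems, with $H=H_1+\dots+H_m$ and $z>0$. The particles within each part may interact in any way. The principle of additivity requires that $F$ agree with
\begin{equation}
F^{\oplus}(T,z)=\inf\Big\{\sum_{j=1}^mF_j(T,z_j):\ z_j>0,\ \sum_{j=1}^m z_j=z\Big\}.
\end{equation}
We shall prove that
\begin{equation}\label{main2}
-mT\le F^{\oplus}-F\le T+(m-1)\,T\Big[\frac12\ln(1+z)+6\Big].
\end{equation}
For discrete systems $S-S_{Ts}=1-\sum f^{1+1/z}$ lies in $[0,1]$, so that $F_{Ts}-T\le F\le F_{Ts}$. It is therefore enough to prove
\begin{equation}\label{main2T}
0\le F_{Ts}^{\oplus}-F_{Ts}\le(m-1)\,T\Big[\frac12\ln(1+z)+6\Big].
\end{equation}
The bracket increases with $z$, so the general case follows by induction from $m=2$. In the rest of this subsection $T=1$, and $\Phi=F_{Ts}+z$ denotes the infimum (\ref{Phi}) with $\Theta=z$. The symbols $\Phi_j$ and $\Phi^\oplus$ have the corresponding meaning. Since $S_{Ts}=\langle\varphi_z(-\ln f)\rangle$, the lower bound in (\ref{main2T}) follows from (\ref{super}) applied to product states.

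{\em Properties of one part.} For $0<f\le1$ the derivative of $zf^{1/z}$ with respect to $z$ is $(1+x)e^{-x}\in[0,1]$, where $x=-z^{-1}\ln f$. Therefore
\begin{equation}\label{lip}
0\le\Phi_j(z')-\Phi_j(z)\le z'-z\quad(z'\ge z),\qquad h^{(j)}_1\le\Phi_j(z)\le h^{(j)}_1+z .
\end{equation}
The second relation proves (\ref{main2T}) for $z\le6$. From now on let $z>6$.

Choose $U$ so that $f_n=[(U-h^{(j)}_n)/z_j]_+^{z_j}$ is normalized. This trial state gives $\Phi_j(z_j)\le U$. Consequently the weights
\begin{equation}\label{g}
g_j(n;z_j)=\Big[\frac{\Phi_j(z_j)-h^{(j)}_n}{z_j}\Big]_+^{z_j}
\qquad\text{satisfy}\qquad \sum_n g_j\le1,\quad g_j\le\frac1n .
\end{equation}
The last inequality holds because $g_j$ does not increase with $n$.

{\em States of the composite system.} Fix a state $(n_1,n_2)$ of energy $H$ and put
\begin{equation}
y=\frac{\Phi^{\oplus}-1-H}{z},\qquad d_j(z_j)=\Phi_j(z_j)-h^{(j)}_{n_j}-yz_j .
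\end{equation}
Only states with $y>0$ will contribute, and $y<1$ by (\ref{lip}). For every partition $z_1+z_2=z$, the definition of $\Phi^\oplus$ and (\ref{lip}) give
\begin{equation}\label{d}
d_1+d_2\ge1,\qquad d_j(z_j)\le z_j,\qquad
g_1g_2=y^z\prod_{j=1}^2\Big[1+\frac{d_j}{yz_j}\Big]_+^{z_j}.
\end{equation}
Moreover, $d_j$ is Lipschitz with constant $1$. In particular, $d_1(1)\le1$ and $d_1(z-1)\ge1-d_2(1)\ge0$.

By continuity there is a $z_1\in[1,z-1]$ with $0\le d_1\le1$, and there $d_2\ge0$. Thus $y^z\le g_1g_2\le1/(n_1n_2)$. Summation over the states gives
\begin{equation}\label{crude}
\sum_{y>0}y^{z+1}\le\Big(\sum_{n\ge1}n^{-1-1/z}\Big)^2\le(1+z)^2 .
\end{equation}

For $y\ge1/4$ a better estimate is available. Put $z_*=\min(z_1,z_2)$. Introduce a grid on $1\le z_1\le z-1$, consisting of the midpoint $z/2$ and the points with $z_*=(1+i/20)^2<z/2$, $i=0,1,\dots$. It has at most $29\sqrt z$ points. The distance between neighboring points is at most $\sqrt{z_*}/8$, where $z_*$ may be evaluated at either of them.

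Take the first grid point at which $d_1\ge0$. If it is $z_1=1$, then $d_2\ge0$ and $g_1g_2\ge y^z$. Otherwise $d_1$ is negative at the preceding point, so that $0\le d_1\le\sqrt{z_*}/8$ and $d_2\ge-d_1$. Then $d_1/(yz_j)\le1/2$ for $j=1,2$. The inequality $\ln(1+x)\ge x-x^2$, valid for $|x|\le1/2$, yields
\begin{equation}
\ln\frac{g_1g_2}{y^z}\ge z_1\ln\Big(1+\frac{d_1}{yz_1}\Big)+z_2\ln\Big(1-\frac{d_1}{yz_2}\Big)
\ge-\frac{d_1^2}{y^2}\Big(\frac1{z_1}+\frac1{z_2}\Big)\ge-\frac12 .
\end{equation}
In both cases $y^z$ is at most $e^{1/2}$ times the sum of $g_1g_2$ over the grid. The grid does not depend on the state, so (\ref{g}) gives
\begin{equation}\label{fine}
\sum_{y\ge1/4}y^{z+1}\le29\,e^{1/2}\sqrt z\le50\sqrt z .
\end{equation}

{\em The free energy.} Apply (\ref{dual}) with $\Theta=z$, $U=\Phi^\oplus-1-t$ and $t=\ln(50\sqrt{1+z})$. We have $q^{z+1}\le e^{-1}$ and $[y-t/z]_+^{z+1}\le y^{z+1}e^{-t/y}$. Using (\ref{fine}) for $y\ge1/4$ and (\ref{crude}) for $y<1/4$, we find
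\begin{eqnarray}
\Phi&\ge&\Phi^\oplus-1-t-q^{z+1}\sum_{y>0}\Big[y-\frac tz\Big]_+^{z+1}\nonumber\\
&\ge&\Phi^\oplus-1-t-e^{-1}\big[50\sqrt z\,e^{-t}+(1+z)^2e^{-4t}\big]
\ge\Phi^\oplus-\frac12\ln(1+z)-6 .
\end{eqnarray}
This proves (\ref{main2T}) and (\ref{main2}).

{\em The coefficient of the logarithm.} Take $m$ copies of the Hagedorn spectrum $h_n=\tau\ln n$, with $\tau=e^{-u}$ and a fixed $u>0$. Put $c=\tau(1+u)<1$. For $z_j\ge1$ and $U=cz_j-\frac{\tau}{2}\ln z_j$, comparison with an integral gives
\begin{equation}
\sum_n\Big[\frac{U-\tau\ln n}{z_j}\Big]_+^{z_j+1}
\le1+e^{U/\tau}\Big(\frac{\tau}{z_j}\Big)^{z_j+1}\Gamma(z_j+2)
=1+\tau e^{z_j}z_j^{-z_j-3/2}\,\Gamma(z_j+2).
\end{equation}
This is bounded uniformly in $z_j$, by Stirling's formula. Using (\ref{dual}) for $z_j\ge1$, and $\Phi_j\ge0$ for $z_j<1$, we obtain
\begin{equation}\label{H1}
\Phi^\oplus\ge cz-\frac{m\tau}{2}\ln(1+z)-O(1).
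\end{equation}

For the composite system let $P=n_1\cdots n_m$. Take the trial state $f=1/(RP)$ on the set where $\xi=\ln P-uz$ satisfies $|\xi|\le\sqrt z$. Its normalization constant obeys $R\le(1+uz+\sqrt z)^m$. If $n_1,\dots,n_{m-1}\le e^{uz/m}$ and $z$ is large, the sum of $1/n_m$ over the allowed values is at least $2\sqrt z-1$. Therefore $R\ge(uz/m)^{m-1}(2\sqrt z-1)$. On the support of $f$,
\begin{equation}
H+zf^{1/z}=\tau(uz+\xi)+\tau z\,e^{-(\xi+\ln R)/z}=cz-\tau\ln R+O(1).
\end{equation}
Hence $\Phi\le cz-(m-\frac12)\tau\ln z+O(1)$. Together with (\ref{H1}) this gives $\Phi^\oplus-\Phi\ge\frac12(m-1)\tau\ln z-O(1)$, and $\tau$ can be taken arbitrarily close to $1$.

{\em We conclude that the principle of additivity holds for any discrete systems with the error (\ref{main2}). For fixed $m\ge2$ the largest possible error is $[\frac12(m-1)+o(1)]\,T\ln z$.}

A bounded coupling $H_{int}$ between the parts changes $F$ by at most $\|H_{int}\|$. Thus for $z=O(N)$ and $\|H_{int}\|=o(N)$ the free energy per particle is exactly additive in the limit. At a smooth interior minimum over the $z_j$, the forces $X_j=-\partial F_j/\partial z_j$ of the limiting potentials are equal. This is the canonical form of (\ref{zeroth}).

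\subsection{Interacting systems in the thermodynamic limit with $z$ extensive}

Let $z/N\to\tilde z\ne0$. For $\tilde z>0$ we assume only (A). For $\tilde z<0$ we also assume the following condition, with $\kappa<|\tilde z|$.

(B) The limit $\varepsilon_0=\lim E_0/N$ exists, and $\Omega(E)\le C^N(1+|E|/N)^{\kappa N}$ with constants $C$ and $\kappa\ge0$.

The bound holds with $\kappa=0$ for lattice spins. For classical particles with a stable potential it holds with $\kappa=3/2$, by comparison with the ideal gas at energy $E+bN$. We shall show that
\begin{equation}\label{limit}
F=F_{mic}+O(\ln N),\qquad
\lim\frac FN=\tilde F(T,v,\tilde z)\equiv\inf_\varepsilon\Big\{\varepsilon-T\tilde z\big[1-e^{-s_G(\varepsilon)/\tilde z}\big]\Big\},
\end{equation}
where for $\tilde z<0$ the infimum is over $\varepsilon>\varepsilon_0$.

Consider first $F_{mic}$. The choice $E=N\varepsilon$ gives $\limsup F_{mic}/N\le\tilde F$. For the converse, note that $S(E)\le z+1$ if $\tilde z>0$. If $\tilde z<0$, condition (B) gives $S(E)/N\le\mathrm{const}\,(1+|E|/N)^{\kappa'}$ with some $\kappa'<1$. In both cases the infimum is confined to a bounded interval of $E/N$.

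Cover this interval by a finite grid of step at most $\delta$, at whose points $\varepsilon_i$ the limit in (A) exists. For $\tilde z<0$ take all $\varepsilon_i>\varepsilon_0$. Since $S(E)$ is monotone, the first grid point above $E/N$ satisfies $E-TS(E)\ge N(\varepsilon_i-\delta)-TS(N\varepsilon_i)$. Thus $\liminf F_{mic}/N\ge\tilde F-\delta$ for every $\delta>0$. In particular, $\Psi=O(N)$.

For $\tilde z>0$ the first relation in (\ref{limit}) now follows from (\ref{main1}), since $D=O(N)$ and $\eta=O(N^{-1}\ln N)$.

For $\tilde z<0$ put $a=|z|$ and $x=E-\Psi$. By (\ref{Phi}), $\Psi\le E_0$ and $|\Theta|\,\Omega^{1/a}\le x$. By (B), there is a constant $L$ such that
\begin{equation}
|\Theta|\,\Omega^{1/a}\le\frac{LN}{2}\Big(\frac{x}{LN}\Big)^{\kappa'},\qquad x\ge LN .
\end{equation}
Take $U=\Psi-t$ in (\ref{dual}), use $q>1$, and split the integral at $x=LN$. This gives
\begin{equation}
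0\le\Psi-\Phi\le t+LN\Big(1+\frac{t}{LN}\Big)^{-a}+\frac{2^{-a}LN}{(1-\kappa')a-1}.
\end{equation}
For $t=2L(N/a)\ln N$ the right-hand side is $O(\ln N)$, which completes the proof of (\ref{limit}). The proof is unchanged if $T$ is replaced by a sequence tending to $T$. Hence $F_{Ts}(T,z)=F(qT,z)$ has the same limit.

The potential $N\tilde F(T,V/N,z/N)$ is homogeneous of the first degree in $(V,z,N)$. The Euler and Gibbs-Duhem relations follow wherever it is smooth. For $z>0$ the equilibrium entropy satisfies $F(T')\le F(T)-(T'-T)S$ for all $T'>0$. Therefore $S/N\to-\partial\tilde F/\partial T$ wherever this derivative exists, and $\langle H\rangle/N=(F+TS)/N$ converges as well. For short-range forces and $z>0$, the entropy $\varphi_z(S_G)$ is concave. The Legendre transform (\ref{limit}) can then be inverted, and the limiting free energy is convex in $(V,z,N)$.

For the ideal gas, $s_G=\ln\tilde Z_G+\frac32[1+\ln(2\varepsilon/3T)]$, where $\tilde Z_G(T,v)$ is the Gibbs partition function per particle. The minimization in (\ref{limit}) gives
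\begin{equation}
\tilde F=T\tilde z\Big[\Big(1+\frac{3}{2\tilde z}\Big)\big(\tilde Z_Ge^{3/2}\big)^{-1/(\tilde z+3/2)}-1\Big],
\end{equation}
which is the result of Refs.~\cite{Parv2,PB}. For $-3/2<\tilde z<0$ the infimum is $-\infty$, so the restriction $\kappa<|\tilde z|$ cannot be dropped.

{\em Therefore, with $z$ positive and extensive, the free energy is homogeneous and has the same limit as the Tsallis free energy whenever the Gibbs entropy satisfies (A). For short-range forces it is also stable, and the two ensembles are equivalent.}

\subsection{Interacting systems in the thermodynamic limit with $z$ not extensive}

Assume (A), and let $s_G$ be concave and positive at some energy. Put $\varepsilon_*=\inf\{\varepsilon:s_G(\varepsilon)>0\}$. By concavity and monotonicity, $s_G<0$ for $\varepsilon<\varepsilon_*$.

Let $0<z=o(N)$, which includes the case of $z$ intensive. If $\varepsilon>\varepsilon_*$, then $F\le F_{mic}\le N\varepsilon$ for large $N$. If $\varepsilon<\varepsilon_*$, take $U=N\varepsilon$ in (\ref{dual}). The integral vanishes for $\varepsilon\le-b$, and otherwise it is at most
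\begin{equation}
N(\varepsilon+b)\Big[\frac{N(\varepsilon+b)}{T(z+1)}\Big]^{z}\Omega(N\varepsilon)=e^{o(N)}\,\Omega(N\varepsilon)\to0 .
\end{equation}
Since $\Theta=o(N)$, we obtain $F/N\to\varepsilon_*$ at every temperature, and hence $S/N\to0$. For the ideal gas $\varepsilon_*=\frac32T\tilde Z_G^{-2/3}e^{-1}$, which does not depend on $T$ and agrees with Ref.~\cite{PB}.

Let $z=o(N)$ be negative and bounded away from $-1$. For $\varepsilon>\varepsilon_*$, Eq.~(\ref{Smic}) gives $S(N\varepsilon)/N\to\infty$. Thus $F/N\to-\infty$.

Finally, let $|z|/N\to\infty$ and assume (B). Since $\varphi_z$ is monotone in $1/z$, for any fixed $M>\kappa$ and large $N$ we have
\begin{equation}
F_{Ts}(T/q,-MN)\le F(T,z)\le F_{Ts}(T/q,MN).
\end{equation}
The limit points of $F/N$ thus lie between $\tilde F(T,v,-M)$ and $\tilde F(T,v,M)$. As $M\to\infty$, $\varphi_{\pm M}(x)\to x$ uniformly on bounded sets. By (B) the infima stay in a bounded interval of $\varepsilon$, on which $s_G$ is bounded above, and points with large negative $s_G$ do not contribute. Both bounds therefore tend to the Gibbs free energy $\inf_\varepsilon[\varepsilon-Ts_G(\varepsilon)]$.

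{\em Thus, if $z/N\to0$, the free energy per particle is independent of the temperature or diverges. If $|z|/N\to\infty$, the Gibbs statistics is recovered.}

\section{Conclusions}\label{concl}

The incomplete nonextensive statistics has been compared with equilibrium thermodynamics without choosing a particular Hamiltonian. For finite systems with $z>0$, the free energy differs from the Legendre transform of the microcanonical entropy by no more than the sharp bound (\ref{main1}). For discrete systems, the free energy of a composite is determined by those of its parts up to $\frac12(m-1)T\ln z+O(mT)$. Neither statement needs concavity of the entropy or the absence of phase transitions.

In the thermodynamic limit the free energy is given by Eq.~(\ref{limit}). This extends the result of Ref.~\cite{PB}, and its Tsallis counterpart~\cite{Parv2}, from the ideal gas to interacting classical and quantum systems. It also sharpens the condition for consistency. Negative extensive $z$ gives a homogeneous potential, but by Eq.~(\ref{unstable}) the homogeneous state is unstable. Apart from the Gibbs limit, the requirements of thermodynamics are met for short-range systems only when $z$ is extensive and positive.

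Like the earlier work, these conclusions rest on treating $z$ as a variable of state that can be redistributed between bodies. Equilibrium then requires equal $X$ as well as equal $T$. For continuous classical systems, additivity has been established here only in the thermodynamic limit and for positive Gibbs entropies.

\begin{thebibliography}{99}
\bibitem{Tsallis} C.~Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{Wang} Q.A.~Wang, Chaos, Solitons and Fractals {\bf 12}, 1431 (2001), arXiv:cond-mat/0009343.
\bibitem{Nauenberg} M.~Nauenberg, Phys. Rev. E {\bf 67}, 036114 (2003).
\bibitem{Abe} S.~Abe, S.~Mart\'{\i}nez, F.~Pennini and A.~Plastino, Phys. Lett. A {\bf 281}, 126 (2001).
\bibitem{Vives} E.~Vives and A.~Planes, Phys. Rev. Lett. {\bf 88}, 020601 (2002).
\bibitem{Lima} J.A.S.~Lima and M.H.~Benetti, arXiv:2611.12441.
\bibitem{Botet} R.~Botet, M.~P{\l}oszajczak and J.A.~Gonz\'alez, Phys. Rev. E {\bf 65}, 015103(R) (2002).
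\bibitem{Parv1} A.S.~Parvan, Phys. Lett. A {\bf 350}, 331 (2006), arXiv:cond-mat/0506392.
\bibitem{Parv2} A.S.~Parvan, Phys. Lett. A {\bf 360}, 26 (2006), arXiv:cond-mat/0602219.
\bibitem{Parv3} A.S.~Parvan, Eur. Phys. J. A {\bf 51}, 108 (2015), arXiv:1505.06584.
\bibitem{PB} A.S.~Parvan and T.S.~Bir\'o, {\em Equilibrium statistical mechanics for incomplete nonextensive statistics}, arXiv:1003.5630.
\bibitem{Naudts} J.~Naudts, {\em Rigorous results in non-extensive thermodynamics}, arXiv:math-ph/9908025.
\bibitem{CETT} M.~Costeniuc, R.S.~Ellis, H.~Touchette and B.~Turkington, J. Stat. Phys. {\bf 119}, 1283 (2005).
\bibitem{Alon} N.~Alon and A.~Orlitsky, IEEE Trans. Inf. Theory {\bf 40}, 1670 (1994).
\bibitem{Arikan} E.~Arikan, IEEE Trans. Inf. Theory {\bf 42}, 99 (1996).
\bibitem{Rissanen} J.~Rissanen, IEEE Trans. Inf. Theory {\bf 42}, 40 (1996).
\bibitem{Ruelle} D.~Ruelle, {\em Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
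\end{thebibliography}

\end{document}
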